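\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[K\"ahler--Ricci solitons with harmonic Bochner tensor]
{A short proof of the rigidity of K\"ahler--Ricci solitons with harmonic Bochner tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhu proved that a complete gradient K\"ahler--Ricci soliton of
complex dimension $n\ge2$ with harmonic Bochner tensor is Ricci-flat if it is
steady, and is otherwise a quotient of the product of a K\"ahler--Einstein
manifold and a complex Euclidean space. We give a short, self-contained proof.
Contracting the hypothesis once with $\nabla$ and once with the soliton field
$\nabla f$ shows that the symmetric product of $\partial f$ and $\partial S$
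vanishes, where $S$ is the scalar curvature. It follows at once that the Ricci
tensor is parallel.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,J)$ be a connected K\"ahler manifold of complex dimension $n$, with
Ricci tensor $R_{i\bar j}$ and scalar curvature $S=g^{i\bar j}R_{i\bar j}$.
Subscripts on functions denote covariant derivatives, so that $S_i=\nabla_iS$
and $S_{ik}=\nabla_i\nabla_kS=S_{ki}$. The manifold is a \emph{gradient
K\"ahler--Ricci soliton} if there are a smooth real function $f$ and a real
constant $\lambda$ such that
\begin{equation}\label{sol}
R_{i\bar j}+f_{i\bar j}=\lambda g_{i\bar j},\qquad f_{ik}=0.
\end{equation}
Equivalently, $\Ric+\nabla^2f=\lambda g$. The soliton is shrinking, steady or
expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$.

The divergence of the Bochner tensor is
\[
C_{i\bar jk}=\frac{n}{(n+1)(n+2)}
\Bigl((n+1)\nabla_iR_{k\bar j}-S_i\,g_{k\bar j}-S_k\,g_{i\bar j}\Bigr).
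\]
As in \cite{CZ}, the Bochner tensor is called \emph{harmonic} if $C=0$, that
is, if
\begin{equation}\label{B}
(n+1)\nabla_iR_{k\bar j}=S_i\,g_{k\bar j}+S_k\,g_{i\bar j}.
\end{equation}

The following statement contains both main theorems of \cite{CZ}.

\begin{theorem}[Chen--Zhu]
Let $(M,g,J,f)$ be a complete gradient K\"ahler--Ricci soliton of complex
dimension $n\ge2$ with harmonic Bochner tensor.
\begin{enumerate}
\item[(a)] If $\lambda=0$, then $M$ is Ricci-flat.
\item[(b)] If $\lambda\ne0$, then the universal cover of $M$ is
holomorphically isometric to $N^k\times\C^{n-k}$ for some $0\le k\le n$, where
$N$ is K\"ahler--Einstein with $\Ric_N=\lambda g_N$.
\end{enumerate}
\end{theorem}

The assumption $n\ge2$ is implicit in \cite{CZ}, and the theorem is false
without it; see Remark~\ref{dimone}.

\subsection*{Previous work}
Su and Zhang \cite{SZ} treated the case in which the Bochner tensor vanishes.
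The only proof of the full theorem that we know of is the original one
\cite{CZ}. It computes the Laplacian of the Ricci tensor in two ways and takes
the divergence of the resulting identity. It then shows that $\nabla f$ is a
Ricci eigenvector, passes to an adapted frame, and differentiates once more to
find that the eigenvalue is $0$ or $\lambda/(n+4)$. Separate arguments finish
the steady and nonsteady cases.

There are two recent related results. First, metrics satisfying \eqref{B},
also called weakly Bochner-flat, are extremal in Calabi's sense; see Apostolov,
Calderbank and Gauduchon \cite{ACG}. Nitta \cite{N}, answering a question of
Calamai and Petrecca \cite{CP}, used the Atiyah--Guillemin--Sternberg convexity
theorem to show that extremal K\"ahler--Ricci solitons on Fano manifolds are
Einstein. This gives another proof for compact shrinkers. Second, Hor\'acio,
Li, Ou, Wu and Zhou \cite{H,LOWZ,HLOWZ} proved that complete gradient
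K\"ahler--Ricci solitons of constant scalar curvature satisfy the conclusions
of the theorem. Under \eqref{B}, however, the constancy of $S$ is precisely the
difficulty.

\subsection*{What is new}
The contribution of this note is the proof. Two contractions of \eqref{B}
compute the same tensor $S_{ik}$:
\[
(n+1)S_{ik}=2S_{ik},\qquad (n+1)S_{ik}=S_if_k+S_kf_i .
\]
The first equation is the known extremality \cite{ACG}. The second comes from
a soliton identity closely related to the characterization of extremal
solitons in \cite{CP}. The new observation is that together they force $dS=0$
at each point. This replaces all the computations described above. It uses no
Laplacian formula for the curvature, adapted frame, conservation law or
integration, and it is the same for every $\lambda$.

The passage from parallel Ricci tensor to the product structure is standard
(compare \cite{PW,T}), but we include it in full. Beyond elementary Riemannian
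and K\"ahler geometry, we use only de Rham's theorem
\cite[Ch.~IV, \S6]{KN}: a parallel orthogonal splitting of the tangent bundle
of a complete, simply connected Riemannian manifold is induced by a Riemannian
product decomposition.

\section{Proof of the theorem}

Put $\nabla^{\bar j}=g^{l\bar j}\nabla_l$ and $f^{\bar j}=g^{l\bar j}f_l$. Both
$\nabla^{\bar j}$ and multiplication by $f^{\bar j}$ commute with $\nabla_i$.
For the first, this is because the curvature of a K\"ahler metric has type
$(1,1)$. For the second, it is because $\nabla_if^{\bar j}=0$ by \eqref{sol}.
We also have the two standard identities
\begin{equation}\label{std}
\nabla^{\bar j}R_{k\bar j}=S_k,\qquad f^{\bar j}R_{k\bar j}=S_k .
\end{equation}
The first is the contracted Bianchi identity. The second follows from the
Ricci identity and \eqref{sol}:
\[
f^{\bar j}R_{k\bar j}
=\nabla_{\bar j}\nabla_kf^{\bar j}-\nabla_k\nabla_{\bar j}f^{\bar j}
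=0-\nabla_k(n\lambda-S)=S_k .
\]

\subsection*{Step 1. The Ricci tensor is parallel}
Contract \eqref{B} with $\nabla^{\bar j}$ and, separately, with $f^{\bar j}$.
By \eqref{std}, the left side becomes $(n+1)S_{ik}$ both times, and we obtain
\begin{align}
(n+1)S_{ik}&=2S_{ik},\label{one}\\
(n+1)S_{ik}&=S_if_k+S_kf_i.\label{two}
\end{align}
Since $n\ge2$, equation \eqref{one} gives $S_{ik}=0$. Then \eqref{two} says
that, at every point $p$,
\[
\partial S(v)\,\partial f(v)=0\qquad\text{for all }v\in T^{1,0}_pM .
\]
If a product of two linear forms vanishes identically, one of them is zero.
So $\partial S=0$ or $\partial f=0$ at $p$, and by \eqref{std} the latter
implies the former. Hence $\partial S=0$ everywhere. Now \eqref{B} and its
complex conjugate give $\nabla\Ric=0$.

\subsection*{Step 2. The Ricci eigenvalues lie in $\{0,\lambda\}$}
Let $A$ be the Ricci endomorphism of the real tangent bundle. It is symmetric,
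parallel, and commutes with $J$. Since $S$ is constant, \eqref{std} gives
$A(\nabla f)=0$. Differentiating this and using
$\nabla_X\nabla f=\lambda X-AX$, we get
\[
A(\lambda I-A)=0 .
\]
If $\lambda=0$, then $A^2=0$, and so $A=0$ by symmetry. This proves (a).

\subsection*{Step 3. The splitting}
Let $\lambda\ne0$. Then $TM=\ker(A-\lambda I)\oplus\ker A$ is an orthogonal,
parallel, $J$-invariant splitting. By de Rham's theorem the universal cover is
a corresponding product $N\times F$ of complete, simply connected manifolds,
with $\Ric_N=\lambda g_N$ and $\Ric_F=0$. This is a K\"ahler product, because
$J$ is parallel and preserves the splitting. Since $\nabla f\in\ker A$, the
lift of $f$ is a function on $F$. By \eqref{sol}, the vector field
$Z=\lambda^{-1}\nabla f$ on $F$ satisfies
\[
\nabla_XZ=X\qquad\text{for all }X\in TF .
\]

It is classical that this forces $F$ to be Euclidean \cite{T}. Here is a
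proof. The equation implies that $\Rm(\cdot,\cdot)Z=0$, and that $Z-t\gamma'$
is parallel along every geodesic $\gamma(t)$. Choose a geodesic with
$\gamma'(0)=-Z(\gamma(0))$. Along it $Z=(t-1)\gamma'$, so $Z$ vanishes at the
point $o=\gamma(1)$.

Along any geodesic $\sigma(t)=\exp_o(tv)$ we therefore have $Z=t\sigma'$, and
hence $\Rm(\cdot,\sigma')\sigma'=0$. The Jacobi fields along $\sigma$ that
vanish at $t=0$ are thus of the form $tE(t)$ with $E$ parallel. In other words,
$d(\exp_o)_v$ is parallel transport along $\sigma$, which preserves $g$ and
$J$. So $\exp_o\colon T_oF\to F$ is a holomorphic local isometry. It is a
covering because its domain is complete, and it is bijective because $F$ is
simply connected. Hence $F\cong\C^{n-k}$, where $k=\dim_{\C}N$. This proves
(b). \qed

\section{Two remarks}

\begin{remark}[How much of the hypothesis is used]
On any gradient K\"ahler--Ricci soliton, without assuming \eqref{B}, the two
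contractions of Step~1 read
\[
c_n\nabla^{\bar j}C_{i\bar jk}=(n-1)S_{ik},\qquad
c_nf^{\bar j}C_{i\bar jk}=(n+1)S_{ik}-S_if_k-S_kf_i,
\]
where $c_n=(n+1)(n+2)/n$. Eliminating $S_{ik}$ gives
\[
(n-1)(S_if_k+S_kf_i)
=c_n\Bigl((n+1)\nabla^{\bar j}C_{i\bar jk}-(n-1)f^{\bar j}C_{i\bar jk}\Bigr).
\]
By the argument with linear forms in Step~1, for $n\ge2$ the scalar curvature
is constant if and only if the right side vanishes identically. Completeness
is not needed for this, nor for Steps~1 and~2.
\end{remark}

\begin{remark}[Dimension one]\label{dimone}
For $n=1$ every K\"ahler metric satisfies \eqref{B}, and the proof in
\cite{CZ} does not apply: the second identity of its Lemma~2.2 is obtained by
cancelling a factor $n-1$. Statement (a) then fails for Hamilton's cigar on
$\C$, given by
\[
g_{1\bar1}=(1+|z|^2)^{-1},\qquad f=-\log(1+|z|^2).
\]
Statement (b) fails for $\lambda<0$, since there are complete expanding
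solitons of nonconstant curvature on the plane; see \cite{BM}. For $\lambda>0$
it remains true, by the separate classical fact that complete gradient
shrinking solitons on surfaces have constant curvature \cite{Ham,BM}.
\end{remark}

\end{document}
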